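\documentclass{report}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\Large \bf Isotopic Great Circle Links That Are Not Equivalent}
\vskip 0.15in
Claude. Autonomous unpublished manuscript
\vskip 0.3in
\underline{\bf \Large Abstract}
\end{center}

We prove Walsh's conjecture that two great circle links in the three-sphere can be isotopic without being isotopic through great circle links. For every large $n$, one hyperbolic link with $n$ components has exponentially many inequivalent positions as a great circle link. These come from configurations of skew lines that all have the same diagram, which answers a question of Crapo and Penne. More generally, every finite complex is a homotopy retract of the space of great circle positions of some hyperbolic link. We also determine the complexity of the classification problem. Deciding whether two great circle links are equivalent is PSPACE-complete, even when they are known to be isotopic. Deciding whether a link has a great circle position is hard for the existential theory of the reals.

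\chapter{Introduction}

A great circle link is a finite union of disjoint geodesics in the round three-sphere. It can be deformed as a smooth link, or it can be deformed so that its components stay geodesics. Here we show that these two kinds of deformation lead to very different classifications.

\section{Two kinds of isotopy}

Following Walsh \cite{Wal03}, we call two great circle links {\it equivalent} if they are isotopic through great circle links. Links are unlabelled and unoriented unless we say otherwise. For a link $\Lambda$, let $\G(\Lambda)$ be the space of great circle links isotopic to $\Lambda$. Its path components are equivalence classes. Walsh classified great circle links with at most five components and found that $\G(\Lambda)$ is connected for all of them. She conjectured that this fails when there are many components \cite[Section 2.1]{Wal03}.

Great circles correspond to two-planes in $\R^4$ and to lines in $\RP^3$. In those settings equivalence is called rigid isotopy. Configurations of up to five lines were classified by Viro \cite{Vir85}, of six by Mazurovski\u{\i} \cite{Maz88}, and of seven by Borobia and Mazurovski\u{\i} \cite{BM97}; see the survey \cite{VV06}. Khashin and Mazurovski\u{\i} \cite{KM96} showed that linking numbers classify the configurations known as spindles. Matei and Suciu \cite{MS00} proved that for at most six planes the homotopy type of the complement determines the rigid isotopy class up to mirror image, and they too raised the question of whether isotopy implies rigid isotopy. Crapo and Penne \cite[Section 17, Problem 2]{CP94} asked whether configurations with equivalent planar diagrams must be rigidly isotopic. Bacher and Garber \cite{BG07} describe this as a major obstacle to classification, since all the known invariants can be read from a diagram.

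We prove Walsh's conjecture and answer both questions in the negative. There is a constant $c>0$ such that, for every large $n$, some hyperbolic link with $n$ components is isotopic to at least $2^{cn}$ pairwise inequivalent great circle links, all with the same diagram (Theorem \ref{many}). Every finite complex is a homotopy retract of $\G(\Lambda)$ for some hyperbolic link $\Lambda$ (Theorem \ref{universal}). Both statements remain true if the components may move as arbitrary round circles. In contrast, round circles model the space of smooth links for unlinks \cite{BH13} and for the Hopf link \cite{BB25}.

The construction also shows what a general classification would have to do. Equivalence of great circle links is PSPACE-complete (Theorem \ref{pspace}). So no complete invariant can be computed in polynomial time unless $\mathrm{P}=\mathrm{PSPACE}$. Recognizing the links that are isotopic to great circle links is at least as hard as deciding whether a system of polynomial inequalities has a real solution (Theorem \ref{recognition}).

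Our examples have very many components. We do not know the smallest possible number, or whether every finite complex is homotopy {\it equivalent} to some $\G(\Lambda)$ modulo linear transformations.

\section{Connections with points and lines in the plane}

The model for these results is Mn\"ev's universality theorem \cite{Mne88} for planar configurations, together with Shor's proof of it \cite{Sho91}. To pass from the plane to $S^3$ we must overcome two difficulties. A link built from a planar configuration can move far away from any planar position, so we need to recover the plane from the link. We also need different planar configurations to give the same link type.

In chapter 2 we deal with both. The matrix of signs that records which points lie above which lines determines a link, provided that the points are ordered from left to right and the lines by slope. From {\it every} great circle position of this link we recover a real matrix of rank at most three with those signs. This gives an invariant of equivalence that cannot be read from a diagram.

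In chapter 3 we encode polynomial inequalities in such matrices. The tools there are known. They are von Staudt's constructions, and the replacement of an incidence by several nearby points or lines, as in \cite{Mne88,Sho91}. We borrow the second idea in chapter 2 as well. Related results are the hardness theorem of Bhangale and Kopparty \cite{BK15} for sign matrices of rank three, and the universality theorem of Hoffmann and Merckx \cite{HM18}, in which the order of slopes is prescribed. We need a version with both orders fixed and with short coordinates, so we give a full proof. In chapter 4 we combine the two constructions.

\chapter{Links from Sign Matrices}

In this chapter we associate a link $\Lambda_S$ to each matrix of signs $S$. We show that its components can be told apart by their linking numbers, and we construct a map from $\G(\Lambda_S)$ to a space of matrices of rank at most three.

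\section{Linking numbers}

An oriented great circle spans an oriented plane in $\R^4$. A positive basis $v,w$ gives a bivector $v\wedge w$, well defined up to a positive factor. The six-dimensional space of bivectors has the nondegenerate symmetric form
$$\langle v\wedge w,\,v'\wedge w'\rangle=\det(v,w,v',w').$$
Two great circles $r,s$ are disjoint exactly when this number is nonzero, and its sign is their linking number $\lk(r,s)$. The {\it triple number} $\lk(r,s)\lk(s,t)\lk(t,r)$ does not depend on orientations.

A {\it splitting} of a linking matrix is a partition of the components into two sets, each with at least two elements, such that for $r,s$ in either set the product $\lk(r,t)\lk(s,t)$ is the same for all $t$ in the other set. The next lemma is a form of Walsh's torus decomposition \cite[Section 2.2]{Wal03}.

\begin{lemma}\label{hyp}
If a great circle link has $n\geq4$ components and its linking matrix has no splitting, then the link is hyperbolic.
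\end{lemma}

The great hemispheres bounded by one component meet every other component once, transversely \cite{Wal05}. So the complement fibers over the circle. The fiber is an $n$-punctured sphere, and the monodromy fixes each puncture. A pseudo-Anosov monodromy gives a hyperbolic complement \cite{Thu98,Ota01}. Any other monodromy is periodic or reducible \cite{Thu88}. A periodic one is trivial, because a nontrivial rotation of the sphere has only two fixed points.

Thus if the link is not hyperbolic, the monodromy preserves a family of disjoint, non-parallel essential curves. Different curves in the family divide the punctures differently, so each curve is preserved. One such curve bounds a disk in the hemisphere, and this disk sweeps out a solid torus. At least two components lie inside the solid torus and at least two lie outside. Each inside component $r$ is homologous in it to $\epsilon_r=\pm1$ times the core $\gamma$. Hence $\lk(r,t)=\epsilon_r\lk(\gamma,t)$ for each outside component $t$, and we have a splitting. $\Box$

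\section{Staircases}

Identify $\R^3$, with coordinates $(x,y,z)$, with the hyperplane $\{1\}\times\R^3$ in $\R^4$. Then $n$ pairwise skew lines determine a great circle link. Suppose that their projections to the $(x,z)$-plane have distinct finite slopes and no triple point. The {\it diagram} of the lines records the order of these slopes, the order of the crossings along each line, and which line has the larger $y$-coordinate at each crossing.

The diagram determines the link in $\RP^3$ \cite{Dro91}, and hence the link in $S^3$. Explicitly, reading the crossings from left to right gives a braid $\beta$. The link in $S^3$ is the closure of $\beta\beta'$, where $\beta'$ is obtained by replacing the $i$th Artin generator by the $(n-i)$th; see \cite[Section 4]{MS00}.

\begin{definition}
A flag consists of a point $p_r=(x_r,y_r)$ in the plane, a slope $\kappa_r\in\R$, and a sign $\eta_r=\pm1$. Its height function is
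$$h_r(x,y)=\eta_r\bigl(y-y_r-\kappa_r(x-x_r)\bigr).$$
A staircase is a sequence of flags, $r=1,\dots,n$, such that the $x_r$ are distinct and $h_s(p_r)\neq0$ for $s<r$. Its type consists of the signs $\eta_r$, the order of the $x_r$, and the signs of $h_s(p_r)$ for $s<r$.
\end{definition}

Given a staircase and a number $\lambda$, let $g_r$ be the oriented line in $\R^3$ through $(x_r,y_r,0)$ with direction $(\eta_r,\eta_r\kappa_r,\lambda^r)$. Its bivector is
$$\omega_r=(1,x_r,y_r,0)\wedge(0,\eta_r,\eta_r\kappa_r,\lambda^r).$$

\begin{lemma}\label{stair}
Suppose that
\begin{equation}\label{large}
\lambda|h_s(p_r)|>|h_r(p_s)|\ \text{ for } s<r,\qquad
\lambda\min_{r\neq s}|x_r-x_s|>2\max_{r,s}|x_r-x_s|.
\end{equation}
Then the lines $g_r$ are pairwise skew, $\lk(s,r)=\sign h_s(p_r)$ for $s<r$, and the diagram depends only on the type of the staircase.
\end{lemma}

Expanding the determinant gives
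\begin{equation}\label{gram}
\langle\omega_s,\omega_r\rangle=\lambda^r h_s(p_r)+\lambda^s h_r(p_s).
\end{equation}
For $s<r$ the first term is the larger in absolute value. This proves the first two claims.

The projection of $g_r$ is $z=\theta_r(x-x_r)$, where $\theta_r=\eta_r\lambda^r$. The order of the $\theta_r$ is determined by the type. For $q<s<r$, the determinant of the coefficients of the three projected lines is, up to a fixed sign,
$$\theta_s\theta_r(x_s-x_r)+\theta_r\theta_q(x_r-x_q)+\theta_q\theta_s(x_q-x_s).$$
By (\ref{large}) it has the sign of its first term, which is also determined by the type. So there are no triple points. These signs and the order of the slopes give the order of the crossings along each line. Finally, the linking number of two oriented lines tells us which one passes over the other. $\Box$

\medskip
This proof assigns a diagram, and so a link, to any list of the data in a type, whether or not a staircase of that type exists. Take the $x_r$ to be $1,\dots,n$ in the given order, take $\lambda=2n$, and choose the crossings to give the prescribed linking numbers.

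\section{The links $\Lambda_S$}

\begin{definition}
A sign matrix is an $m\times k$ matrix $S$ with entries $\pm1$. Let $\M(S)$ be the space of real matrices of rank at most three whose entries have these signs. A drawing $D$ of $S$ consists of points $(X_i,Y_i)$ with $X_1<\dots<X_m$ and lines $y=a_jx+b_j$ with $a_1<\dots<a_k$, such that
$$A_{ij}=Y_i-a_jX_i-b_j$$
has sign $S_{ij}$. We write $A(D)\in\M(S)$ for this matrix.
\end{definition}

Fix a drawing $D$ and a large number $\mu$. Let $(\sigma_e,\tau_e)$, for $e=1,2,3,4$, be the four pairs of signs. We define $n_0=4k+2m+6$ {\it main} flags:
$$
\begin{array}{l|l|c|c}
\text{flag}&\text{point}&\text{slope}&\text{sign}\\ \hline
F_1&(\mu,\,0)&-\mu^4&+\\
F_2&(3\mu,\,-\mu^2)&0&+\\
L_{j,e}&x=2\sigma_e\mu+4j+e,\quad y=a_jx+b_j+e/\mu&a_j&\tau_e\\
P_{i,\pm}&(X_i\pm1/\mu,\,Y_i)&-\mu^4&\pm\\
U_e&(\mu+\sigma_e e,\,-\mu^2+\tau_e)&-\mu^4&+
\end{array}
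$$
They are ordered as in the table, and lexicographically within a row.

Before the main flags we put $\nu$ {\it tail} flags $N_1,\dots,N_\nu$, where $\nu\geq20n_0+30$. Their purpose is to rule out symmetries and splittings. They have slope $-\mu^4$ and sign $+$, and their points lie on the $x$-axis. Twenty points are equally spaced in each gap between consecutive $x$-coordinates of main flags. Twenty more lie to the left of all the main flags, and the rest lie to the right, at unit steps. The order of the tail flags is
$$
\begin{array}{ll}
N_2,N_1,N_4,N_3,N_6,N_5,\dots&\text{from left to right,}\\
N_1,N_3,N_2,N_5,N_4,N_7,\dots&\text{in the staircase,}
\end{array}
$$
with any index larger than $\nu$ omitted. The total number of flags is $n=n_0+\nu$. It can be any integer with $n\geq21n_0+30$, and we take the smallest unless we say otherwise.

\begin{lemma}\label{type}
There is a $\mu_0$ such that, for all $\mu\geq\mu_0$, these flags form a staircase whose type depends only on $S$ and $n$, and $\lambda=\mu^7$ satisfies (\ref{large}). One $\mu_0$ works for any compact set of drawings. For a rational drawing, $\mu_0$ can be computed in polynomial time.
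\end{lemma}

For large $\mu$ the main flags occur from left to right in five groups: the $L_{j,e}$ with $\sigma_e=-1$; the $P_{i,\pm}$; the $U_e$ together with $F_1$; the $L_{j,e}$ with $\sigma_e=1$; and $F_2$. The order within each group does not depend on $D$. Any two of the $n$ points have $x$-coordinates differing by at least $c/\mu$, for some $c>0$. All $x$-coordinates are $O(\mu)$ and all $y$-coordinates are $O(\mu^2)$.

If the flag $s$ has slope $-\mu^4$, then
$$h_s(p_r)=\eta_s\mu^4(x_r-x_s)+O(\mu^2),$$
which has the sign of $\eta_s(x_r-x_s)$. The height function of $F_2$ is $\mu^2+O(\mu)$ at the points of $L_{j,e}$ and $P_{i,\pm}$, and is $\tau_e$ at the point of $U_e$. At the later points, the height function of $L_{j,e}$ is $\tau_e$ times
$$
\begin{array}{ll}
(e'-e)/\mu&\text{at }L_{j,e'},\ e'>e,\\
2\sigma_{e'}(a_{j'}-a_j)\mu+O(1)&\text{at }L_{j',e'},\ j'>j,\\
A_{ij}+O(1/\mu)&\text{at }P_{i,\pm},\\
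-\mu^2+O(\mu)&\text{at }U_{e'}.
\end{array}
$$
So every sign in the type is determined by $S$. Moreover $|h_s(p_r)|\geq1/\mu$ for $s<r$, while $h_r(p_s)=O(\mu^5)$. Hence $\lambda=\mu^7$ satisfies (\ref{large}).

The constants in these estimates are polynomially bounded in $n$, the absolute values of the coordinates of $D$, and the reciprocals of $X_{i+1}-X_i$, $a_{j+1}-a_j$ and $|A_{ij}|$. This gives the last two claims. $\Box$

\medskip
We write $\Lambda(D,\mu)$ for the resulting great circle link. The rules in the proof define a type for every $S$, even if $S$ has no drawing. Let $\Lambda_S$ be the link given by the diagram of this type, and let $E_S$ be its linking matrix. Both can be written down from $S$ in polynomial time. By Lemma \ref{stair}, all the links $\Lambda(D,\mu)$ have this diagram, so they all lie in $\G(\Lambda_S)$.

\section{Symmetries and splittings}

\begin{lemma}\label{rigid}
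The matrix $E_S$ has no splitting, and no nontrivial permutation of the components preserves its triple numbers. In particular $\Lambda_S$ is hyperbolic whenever $S$ has a drawing.
\end{lemma}

The two orders on the tail disagree exactly on the pairs $N_a,N_{a+1}$. So $\lk(N_a,N_b)=-1$ if and only if $|a-b|=1$. In that case we call $N_a$ and $N_b$ neighbors. If $r$ is the $i$th main component from the left, put $c(r)=20i$. Then $\lk(N_a,r)=1$ if and only if $a\leq c(r)$.

For distinct components $r,s$, consider the function $\pi_{rs}(t)=\lk(r,t)\lk(s,t)$ on the other components. Two facts follow from the description above.
\begin{enumerate}
\item If $r,s$ are neighbors, then $\pi_{rs}$ takes the value $-1$ at most three times.
\item If $r$ is a main component and $s$ is any other component, then $\pi_{rs}$ takes each of the values $\pm1$ on at least $17$ tail components.
\end{enumerate}

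A permutation that preserves triple numbers preserves these functions up to sign. By the two facts it preserves the tail. A pair of neighbors has triple number $-1$ with at least $\nu-4$ tail components, while any other pair in the tail has triple number $-1$ with at most four. So the permutation preserves neighbors, and it either fixes or reverses the sequence $N_1,\dots,N_\nu$. For a main component $r$, the triple number of $N_a,N_{a+1},r$ is $1$ exactly when $a=c(r)$. A reversal would therefore take the main component with $c(r)=20$ to one with $c(r)=\nu-20>20n_0$, and there is none. So the tail is fixed pointwise. Since the $c(r)$ are distinct, every component is fixed.

Now suppose that $I,J$ is a splitting, where $J$ contains at least half of the tail. If $I$ contains at most one tail component, it contains a main component $r$ and some other component $s$. Then $\pi_{rs}$ is not constant on $J$, by the second fact.

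So $I$ contains at least two tail components. For any two of them, $\pi$ is $-1$ on at most four tail components, so its constant value on $J$ is $1$. Thus all tail components in $I$ have the same neighbors in $J$. Some $N_b\in J$ has a neighbor in $I$. It follows that the tail components in $I$ are exactly $N_{b-1}$ and $N_{b+1}$. But at least one of $N_{b\pm2}$ exists, lies in $J$, and is a neighbor of only one of these. This is a contradiction. The last claim follows from Lemma \ref{hyp}. $\Box$

\section{Recovering the plane}

We will use the following operation several times. Suppose we have $p\leq2$ linear functionals, and $2^p$ vectors on which they take all $2^p$ combinations of nonzero signs. The {\it center} of the vectors is defined as follows. For $p=0$ it is the given vector. For $p=1$ it is the point of the segment between the two vectors where the functional vanishes. For $p=2$, pair the vectors according to the sign of the second functional, and take the center of each pair with respect to the first. Then take the center of the two results with respect to the second.

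In every case the center is a convex combination of the vectors, and all $p$ functionals vanish on it. Its coefficients are continuous functions of the values of the functionals on the vectors.

Let $\HH_S$ be the space of great circle links that can be labelled and oriented so as to have linking matrix $E_S$. It contains $\G(\Lambda_S)$.

\begin{theorem}\label{recover}
There is a continuous map $R:\HH_S\to\M(S)$ with the following property. On any compact set of drawings, and for $\mu\geq\mu_0$, the map $D\mapsto R(\Lambda(D,\mu))$ is homotopic to the map $D\mapsto A(D)$.
\end{theorem}

Take a link in $\HH_S$. By Lemma \ref{rigid} its labelling is unique. Its orientations are then unique up to reversing all of them, which does not change the pairings of the bivectors. So the pairings of the unit bivectors of the components are continuous functions on $\HH_S$. The map $R$ will depend only on these pairings.

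Reverse the components $L_{j,e}$ with $\tau_e=-1$, and denote each bivector by the name of its component. By the proof of Lemma \ref{type}, the pairings have these signs:
$$
\begin{array}{c|ccc}
&F_1&F_2&P_{i,\pm}\\ \hline
L_{j,e}&\sigma_e\tau_e&\tau_e&S_{ij}\\
U_e&\sigma_e&\tau_e&\pm
\end{array}
$$
The functionals $\langle F_1,\cdot\rangle$ and $\langle F_2,\cdot\rangle$ take all four combinations of signs on $L_{j,1},\dots,L_{j,4}$, and also on $U_1,\dots,U_4$. Let $\bar L_j$ and $\bar U$ be the centers. They lie in the four-dimensional space $W=\{F_1,F_2\}^\perp$.

The pairing of $P_{i,\pm}$ with $\bar U$ has sign $\pm$. So $\bar U\neq0$, and $P_{i,+},P_{i,-}$ have a center $\bar P_i$ with respect to $\langle\bar U,\cdot\rangle$. Put
$$R_{ij}=\langle\bar P_i,\bar L_j\rangle .$$
This is a convex combination of the eight numbers $\langle P_{i,\pm},L_{j,e}\rangle$, so its sign is $S_{ij}$. Each $\bar P_i$ defines a functional on the three-dimensional space $W/\R\bar U$, so $R$ has rank at most three. Thus $R$ is a continuous map to $\M(S)$.

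The construction works for bivectors of any positive lengths. So changing the lengths by continuous functions of $D$ changes $R(\Lambda(D,\mu))$ by a homotopy. Use the bivectors $\omega_r$, with the reversals above, but divide $\omega_r$ by $\lambda^r$ when $r$ is one of the $P_{i,\pm}$. By (\ref{gram}) and the proof of Lemma \ref{type},
$$\langle P_{i,\pm},L_{j,e}\rangle=A_{ij}+O(1/\mu)+O(\mu^5/\lambda)=A_{ij}+O(1/\mu).$$
The same estimate holds for any convex combination of these numbers. Hence $R$ converges uniformly to $A(D)$ as $\mu\to\infty$, and increasing $\mu$ to infinity completes the homotopy. $\Box$

\chapter{Sign Matrices from Inequalities}

By a {\it cone} we will mean a set
$$\Omega=\{\xi\in\R^d:\ \xi_1,\dots,\xi_d>0,\ \ f_1(\xi),\dots,f_q(\xi)>0\},$$
where the $f_l$ are nonzero homogeneous polynomials of positive degree with integer coefficients. A cone may be empty. In this chapter we prove the following theorem.

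\begin{theorem}\label{planar}
For every cone $\Omega$ there are a sign matrix $S$, a continuous map $\Theta:\M(S)\to\Omega$, and a number $\delta>0$ with the following property. For $\xi\in\Omega$ with $|\xi|<\delta$, and for $0<\varepsilon\leq\varepsilon_0(\xi)$, there is a drawing $D(\xi,\varepsilon)$ of $S$ such that
$$\Theta\bigl(A(D(\xi,\varepsilon))\bigr)=\xi .$$
The drawing depends continuously on $(\xi,\varepsilon)$, and one $\varepsilon_0>0$ works for any compact set of such $\xi$.

If the $f_l$ have degree at most three, then $S$ and $\delta$ can be computed in polynomial time. So can $\varepsilon_0$ and the rational drawing $D(\xi,\varepsilon_0)$, when $\xi$ is rational.
\end{theorem}

We will keep all the drawings close to one degenerate configuration, the one for $\xi=0$. This is what keeps the signs and the two orders constant. Statements about running time refer to degree at most three.

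\section{Arithmetic}

Let $w_1,\dots,w_d$ be the first $d$ primes, and put $T_i=w_i+\xi_i$. We make a list of distinct polynomials in $\xi$, called {\it values}. It begins with $0,1,T_1,\dots,T_d$. The remaining values are called {\it computed}, and the first of these is $2=1+1$.

\begin{lemma}\label{values}
The list of values, and a total order $\prec$ on it, can be chosen so that:
\begin{enumerate}
\item Each computed value is a sum of two earlier nonzero values, or a product of two earlier values other than $0$ and $1$. In particular $u(0)\geq2$ for every value $u\neq0,1$.
\item If $u(0)<v(0)$ then $u\prec v$. If $u(0)=v(0)$ and $u\prec v$, then $u<v$ everywhere on $\Omega$.
\item Each $\xi_i$ and each $f_l$ is a difference $u-v$ of values, where $v\prec u$ and $v$ is computed.
\end{enumerate}
\end{lemma}

Write $f_l=\sum_t c_{lt}M_{lt}$, where the $M_{lt}$ are distinct monomials in the $T_i$ and the $c_{lt}$ are nonzero integers. There are at least two terms, because $f_l$ vanishes at $\xi=0$. Choose distinct positive exponents $e(l,t)$ by numbering the pairs $(l,t)$. For a large integer $H$, put
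$$f_l^+=\sum_t\bigl(H^{e(l,t)}+c_{lt}\bigr)M_{lt},\qquad f_l^-=\sum_t H^{e(l,t)}M_{lt}.$$
Then $f_l=f_l^+-f_l^-$.

First compute the $w_i$ and the coefficients of the $f_l^\pm$, by doubling and adding $1$. Next compute the monomials, one factor at a time, and then the terms of the $f_l^\pm$. Finally add the terms of $f_l^+$ from first to last, and the terms of $f_l^-$ from last to first. Omit any polynomial that is already on the list. This gives (1).

We claim that the only distinct nonconstant values that agree at $\xi=0$ are the pairs $f_l^+,f_l^-$. Evaluate at $\xi=0$ and regard the results as polynomials in $H$. The monomials give distinct constants, by unique factorization. Two corresponding terms of $f_l^+$ and $f_l^-$ differ by a nonzero constant. Any other two of these values involve different sets of positive powers of $H$, unless they are the full sums $f_l^\pm$. This is because an initial segment of the terms equals a final segment only when both contain all the terms. The claim now holds for $H$ larger than the roots of the finitely many differences.

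Order the values by $u(0)$. In a tie, put a constant first, and put $f_l^-$ before $f_l^+$. Every value has nonnegative coefficients in $\xi$, so a nonconstant value $u$ satisfies $u>u(0)$ on $\Omega$. This gives (2). For (3) use $\xi_i=T_i-w_i$ and $f_l=f_l^+-f_l^-$. $\Box$

\medskip
For bounded degree, $H$ and its powers have polynomially many digits, so the list is found in polynomial time.

\section{Quadrangles}

We now follow von Staudt and represent the values by slopes. Use homogeneous coordinates in which $(x,y)$ is $(x,y,1)$. Let $Z$ be the line at infinity. It contains the points $V_\infty=(0,1,0)$ and $V_u=(1,u,0)$, one for each value $u$.

For each computed value take four {\it vertices} $Q_1,\dots,Q_4$ and the six {\it sides} joining them. The vertices are
$$
\begin{array}{c|cccc}
&Q_1&Q_2&Q_3&Q_4\\ \hline
u+v&(0,0)&(1,0)&(0,-v)&(1,u)\\
uv&(0,0)&(u,u)&(0,u-uv)&(1,u)
\end{array}
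$$
and the slopes of the sides are
$$
\begin{array}{c|cccccc}
&Q_1Q_2&Q_1Q_3&Q_1Q_4&Q_2Q_3&Q_2Q_4&Q_3Q_4\\ \hline
u+v&0&\infty&u&v&\infty&u+v\\
uv&1&\infty&u&v&0&uv
\end{array}
$$
By Lemma \ref{values}(1), no three vertices of a quadrangle are collinear at $\xi=0$. Translate the quadrangles, one after another, by constant integer vectors so that at $\xi=0$ no vertex of one lies on a side of another. At each step the bad vectors lie on polynomially many lines, so a search in a small grid finds a good one.

We call all these points and lines {\it elements}. We declare $Z$ {\it incident} to $V_\infty$ and to each $V_u$. We declare each side incident to its two vertices and to the point of $Z$ named by its slope.

Represent $Z$ by the functional $(0,0,1)$, a side of slope $v$ by $(-v,1,*)$, and a vertical side by $(1,0,*)$. The pairing of $V_u$ with a side of slope $v$ is $u-v$. Apart from these, the pairing of a non-incident point and line is nonzero at $\xi=0$.

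Define a matrix $\Sigma$, with a row for each point and a column for each line. Its entry is $0$ for an incident pair. For $V_u$ and a side whose slope is a value $v\neq u$, it is $+1$ if $v\prec u$ and $-1$ otherwise. Every other entry is the sign of the pairing at $\xi=0$. By Lemma \ref{values}(2), the matrix of pairings has sign pattern $\Sigma$ for all small $\xi\in\Omega$.

\begin{lemma}\label{staudt}
There is a continuous map $\Theta_0$ to $\Omega$ from the space of matrices of rank at most three with sign pattern $\Sigma$. It is given by a formula that is unchanged when rows and columns are multiplied by nonzero numbers. It sends the matrix of pairings at a small $\xi\in\Omega$ to $\xi$.
\end{lemma}

Factor such a matrix $B$ through $\R^3$. No row or column is zero, so we obtain points and lines in $\RP^2$ with exactly the declared incidences. The sides of the quadrangle for $1+1$ show that $V_0,V_1,V_\infty$ are distinct, and that no other $V_u$ equals one of them. Choose coordinates in which $Z$ is at infinity and these three points have slopes $0,1,\infty$. Let $u^*\in\R$ be the slope of $V_u$.

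In each quadrangle the vertices are finite and distinct. After a translation and a dilation of nonzero ratio, $Q_1$ and $Q_2$ have the coordinates in the table, with $u^*$ in place of $u$. The slopes of the sides then force $Q_3$ and $Q_4$ to be as in the table too, with $u^*,v^*$ in place of $u,v$. So $(u+v)^*=u^*+v^*$ or $(uv)^*=u^*v^*$. Put $\xi_i^*=T_i^*-w_i$. By induction, $u^*=u(\xi^*)$ for every value $u$.

If $v$ is $0$, $\infty$ or a computed value, choose a side $\ell_v$ incident to $V_v$. For $v\neq\infty$ there is a number $c_v\neq0$ such that
$$\frac{B(V_u,\ell_v)}{B(V_u,\ell_\infty)}=c_v(u^*-v^*)\quad\text{for every value }u.$$
By the definition of $\Sigma$, the left side is positive when $v\prec u$ and negative when $u\prec v$. Taking $v=0$ and $u=1$ gives $c_0>0$, so $u^*>0$ for every $u\neq0$. Taking $u=0$ now gives $c_v>0$ for each computed $v$. Therefore $v\prec u$ implies $v^*<u^*$ when $v$ is computed. By Lemma \ref{values}(3), $\xi^*\in\Omega$.

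Put $\Theta_0(B)=\xi^*$. The remaining claims follow from the formula
$$u^*=\frac{B(V_u,\ell_0)\,B(V_1,\ell_\infty)}{B(V_u,\ell_\infty)\,B(V_1,\ell_0)}.\qquad\Box$$

\section{Removing the incidences}

We can now prove Theorem \ref{planar}. We put the configuration in general position with respect to the coordinates, and then replace each element by a few nearby copies.

Consider the configuration at $\xi=0$. Choose a rational line that misses all its points and all intersections of two of its lines. On this line choose a rational point that is not collinear with any two distinct points of the configuration. Apply a rational projective transformation that makes these the line at infinity and the vertical direction.

For small $\xi$, each point now has coordinates $(x,y)$, and each line $y=ax+b$ has coordinates $(a,b)$. We use the pairing $\phi=y-ax-b$. This rescales the old pairings by row and column factors that are nonzero at $\xi=0$. Change the signs of the rows and columns of $\Sigma$ accordingly. Lemma \ref{staudt} still holds.

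At $\xi=0$ the lines have distinct first coordinates. So do the points, except for pairs $V_u,V_v$ with $u(0)=v(0)$. For such a pair, the difference of first coordinates is $u-v$ times a factor that is nonzero at $\xi=0$. Hence for small $\xi\in\Omega$ the points have one fixed order by first coordinate, and so do the lines. Both orders can be read from $\prec$ and the configuration at $\xi=0$.

List the elements as $e_1,\dots,e_N$. Begin with $Z,V_\infty,V_0,V_1$ and the $V_{T_i}$. Then for each computed value $u$ in turn list
$$Q_1,\ \ Q_1Q_2,\ Q_1Q_3,\ Q_1Q_4,\ \ Q_2,\ \ Q_2Q_3,\ Q_2Q_4,\ \ Q_3,\ Q_4,\ \ Q_3Q_4,\ \ V_u.$$
Each element is incident to at most two earlier ones, which we call its {\it parents}. Two parents of the same element are distinct at $\xi=0$.

Let $e_t$ have $p$ parents. Pairing with a parent is an affine function of the two coordinates of $e_t$. Its gradient is $(-a,1)$ for a parent line and $(-x,-1)$ for a parent point. So at $\xi=0$ these $p$ gradients are independent. Choose a set of $2^p$ rational vectors, called {\it offsets}, on which the gradients take all combinations of nonzero signs. We choose this set to be closed under negation and to have distinct first coordinates. For $p=0$ the only offset is zero. For each offset $o$ define a {\it copy} of $e_t$ with coordinates
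$$e_t(\xi)+\varepsilon^{N+1-t}\,o .$$
These copies make up $D(\xi,\varepsilon)$.

The matrix $S$ has a row for each copy of a point and a column for each copy of a line. The elements are ordered as above by first coordinate, and the copies of one element are ordered by the first coordinates of their offsets. For copies of non-incident elements, the entry of $S$ is the entry of $\Sigma$. For the copy of $e_t$ with offset $o$ and any copy of a parent, it is the sign of the corresponding gradient on $o$. This defines $S$ even when $\Omega$ is empty.

We check that $D(\xi,\varepsilon)$ is a drawing of $S$. The conditions that make $\xi$ small are that finitely many rational functions, nonzero at $\xi=0$, keep their signs. Include among them the values of the gradients on the offsets, and choose $\delta$ accordingly. Let $\xi\in\Omega$ with $|\xi|<\delta$. For small $\varepsilon$ the two orders are correct, and so are the signs for non-incident elements. If $e_s$ is a parent of $e_t$, then $s<t$ and $\phi$ vanishes on the pair. So on their copies $\phi$ equals
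$$\varepsilon^{N+1-t}\,(\text{gradient}\cdot o)+O(\varepsilon^{N+2-t}),$$
which also has the correct sign. All of this is uniform for $\xi$ in a compact set.

Next we define $\Theta$. Factor a matrix in $\M(S)$ into vectors and functionals on $\R^3$. For $t=1,\dots,N$ in turn, replace the copies of $e_t$ by their center with respect to the centers already found for its parents. This is possible because a given copy of $e_t$ has the same sign against every copy of a parent, and hence against the center of that parent.

The centers of incident elements pair to zero. The centers of non-incident elements pair with the sign given by $\Sigma$, by convexity. So we obtain a matrix of rank at most three with sign pattern $\Sigma$. Its entries are continuous functions of the original entries, and do not depend on the factorization. Applying $\Theta_0$ to it defines $\Theta$.

In $D(\xi,\varepsilon)$ the center of the copies of $e_t$ is $e_t(\xi)$, by induction on $t$. If there is no parent, this is clear. If there is one, $e_t(\xi)$ is the midpoint of the two copies and is incident to the parent. If there are two, $e_t(\xi)$ is the only point or line incident to both. Therefore $\Theta(A(D(\xi,\varepsilon)))=\xi$.

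Finally suppose that the $f_l$ have degree at most three. The projective transformation and the offsets need only avoid polynomially many linear conditions, so they are found in polynomial time. The functions that determine $\delta$ have bounded degree and coefficients of polynomial length, and there are polynomially many of them. Comparing the constant terms of their numerators and denominators with the other coefficients gives $\delta$. For rational $\xi$, each condition on $\varepsilon$ says that a polynomial of degree at most $2N$, with coefficients of polynomial length, has the sign of its lowest term. The same comparison gives $\varepsilon_0$. $\Box$

\chapter{Inequivalent Isotopic Links}

In this chapter we apply Theorems \ref{recover} and \ref{planar}. For a cone $\Omega$ with sign matrix $S$, they give a continuous map
$$\rho=\Theta\circ R:\HH_S\to\Omega .$$

\section{The topology of $\G(\Lambda)$}

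\begin{theorem}\label{many}
There is a constant $c>0$ such that, for every sufficiently large $n$, there are at least $2^{cn}$ pairwise inequivalent great circle links with $n$ components that are all isotopic to one hyperbolic link. They come from configurations of skew lines with the same diagram.
\end{theorem}

Apply Theorem \ref{planar} to the cone in $\R^2$ given by $(\xi_1-\xi_2)^2>0$, which has two components. We obtain an $m\times k$ sign matrix $S_0$ with drawings $D_1,D_2$ such that $A(D_1)$ and $A(D_2)$ lie in different path components of $\M(S_0)$.

Take a word $(i_1,\dots,i_t)\in\{1,2\}^t$ and a large number $H$. For $g=1,\dots,t$, move $D_{i_g}$ by the affine map
$$(x,y)\mapsto(x+gH,\ y+2gHx+g^2H^2),$$
and superimpose the results. The $g$th map adds $gH$ to $x$-coordinates and $2gH$ to slopes, and it preserves the height of a point over a line. For $g'\neq g$, the height of a point of the $g'$th piece over a line of the $g$th piece is $(g'-g)^2H^2+O(H)$, which is positive.

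So all $2^t$ words give drawings of the same matrix $S$. It has $t$ diagonal blocks equal to $S_0$, and all its other entries are $+1$. Restricting to the diagonal blocks shows that the matrices of these drawings lie in $2^t$ different path components of $\M(S)$. By Theorem \ref{recover}, the corresponding links $\Lambda(D,\mu)$ lie in different path components of $\G(\Lambda_S)$. They have the same diagram by Lemmas \ref{stair} and \ref{type}, and they are hyperbolic by Lemma \ref{rigid}.

The number of components can be any $n\geq21\bigl(t(4k+2m)+6\bigr)+30$. Since $m$ and $k$ are fixed, the theorem follows. $\Box$

\medskip
This proves Walsh's conjecture and answers the question of Crapo and Penne. Since there are more than two classes, it also shows that the complement does not determine a great circle link up to equivalence and mirror image. So the theorem of Matei and Suciu for six planes does not extend to all $n$.

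\begin{theorem}\label{universal}
For every nonempty finite simplicial complex $K$ there are a hyperbolic great circle link $\Lambda$ and maps $K\to\G(\Lambda)\to K$ whose composition is homotopic to the identity.
\end{theorem}

Regard $K$ as a subcomplex of the standard simplex in $\R^d$. Let $f(s)$ be the sum of the monomials $\prod_{i\in I}s_i$ over the nonempty sets $I$ that are not faces of $K$. For a positive integer $j$, let $W_j$ be the open neighborhood of $K$ given by
$$s_i>-1/j,\qquad |s_1+\dots+s_d-1|<1/j,\qquad f(s)<1/j .$$
Omit the last inequality if $f=0$. The corresponding weak inequalities define nested compact sets with intersection $K$. Since $K$ is a neighborhood retract, some $W_j$ retracts onto $K$.

Substitute $s_i=\xi_i/\xi_0-1$ and clear denominators. This gives a cone $\Omega\cong W_j\times(0,\infty)$. Take $S$ and $\delta$ from Theorem \ref{planar}, and put $\Lambda=\Lambda_S$. Embed $K$ in $\Omega$ at a level $\xi_0$ so small that $|\xi|<\delta$ on $K$. By compactness we can choose one $\varepsilon$, and then one $\mu$, so that
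$$\psi(\xi)=\Lambda(D(\xi,\varepsilon),\mu)$$
defines a map $K\to\G(\Lambda)$. By Theorems \ref{recover} and \ref{planar}, $\rho\circ\psi$ is homotopic to the inclusion of $K$ in $\Omega$. Now follow $\rho$ by the retraction of $\Omega$ onto $K$. The link is hyperbolic by Lemma \ref{rigid}. $\Box$

\medskip
For example, every finitely presented group is a retract of the fundamental group of some equivalence class of great circle links.

Both theorems hold for round circles too, by an observation of Thurston recorded in \cite[Section 2.1]{Wal03}. If two disjoint round circles are linked, their flat disks in the four-ball meet. Their affine planes cannot share a line, since that line would meet $S^3$. So the planes are transverse, and they stay transverse when translated to the origin. This translation retracts the space of round links isotopic to $\Lambda$ onto $\G(\Lambda)$. In particular the links of Theorem \ref{many} are not even isotopic through round circles.

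\section{The difficulty of classification}

We specify a great circle link by a rational basis for each of its planes. We use two known results. Canny \cite{Can88} showed that one can decide in polynomial space whether two rational points lie in the same component of a semialgebraic set. Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP09} showed that the following problem is PSPACE-complete. Given two solutions of a Boolean formula in 3-conjunctive normal form, decide whether they are joined by a sequence of solutions in which one variable changes at each step.

\begin{theorem}\label{pspace}
Deciding whether two great circle links are equivalent is PSPACE-complete. It remains so for pairs of isotopic hyperbolic links given by skew lines with the same diagram.
\end{theorem}

The bases of $n$ pairwise transverse planes form a semialgebraic set in $\R^{8n}$. To decide equivalence, apply Canny's algorithm to each labelling and orientation of the second link in turn. This takes polynomial space.

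For hardness, take a formula and two solutions. We may assume that no clause mentions a variable twice. Define a cone $\Omega$ with a coordinate $\xi_0$ and a coordinate $\xi_\ell$ for each literal $\ell$. Its inequalities are
$$\xi_x+\xi_{\neg x}>2\xi_0\ \text{ for each variable }x,\qquad
\prod_{\ell\in C}\xi_\ell<\xi_0^{|C|}\ \text{ for each clause }C.$$
A solution gives a point of $\Omega$, with $\xi_0=1$, with $\xi_\ell=1/10$ for true literals, and with $\xi_\ell=3$ for false ones. If two solutions differ in one variable, their points are joined in $\Omega$. First raise the coordinate of the literal that becomes false, and then lower the coordinate of its negation.

Conversely, at a point of $\Omega$ call a literal $\ell$ small if $\xi_\ell<\xi_0$. A literal and its negation are never both small, and every clause contains a small literal. So the assignments that make all the small literals true form a nonempty face of the Boolean cube consisting of solutions. Nearby points of $\Omega$ give subfaces of this face. Hence along a path in $\Omega$ these faces stay in one component of the set of solutions. Thus two solutions are joined exactly when their points lie in the same component of $\Omega$.

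Compute $S$ and $\delta$, and scale the two given points to rational points $\xi,\xi'$ of norm less than $\delta$. By Theorem \ref{planar} and Lemma \ref{type}, we can compute the links
$$\Lambda(D(\xi,\varepsilon),\mu)\quad\text{and}\quad\Lambda(D(\xi',\varepsilon),\mu)$$
in polynomial time. The numbers $\lambda^r=\mu^{7r}$ have polynomial length. The two links are hyperbolic and have the same diagram.

The map $\rho$ sends these links into the components of $\xi$ and $\xi'$. So if the links are equivalent, then $\xi$ and $\xi'$ are joined in $\Omega$. Conversely, a path from $\xi$ to $\xi'$ can be rescaled, keeping its ends fixed, to lie in $|\xi|<\delta$. After first decreasing $\varepsilon$ at both ends, we obtain a path between the two drawings. After first increasing $\mu$ at both ends, we obtain a path between the two great circle links. $\Box$

\medskip
Recall that $\exists\R$ is the class of problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. It contains NP. Mn\"ev \cite{Mne88} and Shor \cite{Sho91} showed that it is $\exists\R$-complete to decide whether there are points in the plane with a prescribed nonzero orientation for each triple.

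\begin{theorem}\label{recognition}
It is $\exists\R$-hard to decide whether a link, given as a closed braid, is isotopic to a great circle link. It is $\exists\R$-complete to decide whether a matrix is the linking matrix of a great circle link.
\end{theorem}

Any finite set of points can be translated into the positive quadrant. The orientation of a triple is the sign of a homogeneous quadratic polynomial in the coordinates. So the problem of Mn\"ev and Shor asks whether a certain cone $\Omega$ is nonempty. In polynomial time we compute $S$, the matrix $E_S$, and a closed braid for $\Lambda_S$.

If $\Omega$ is nonempty, then $S$ has a drawing, so $\G(\Lambda_S)$ is nonempty. If $\G(\Lambda_S)$ is nonempty, so is $\HH_S$. If $\HH_S$ is nonempty, then $\rho$ gives a point of $\Omega$. The three conditions are therefore equivalent, which proves both hardness claims. The second problem lies in $\exists\R$, because it asks for vectors in $\R^4$ whose determinants have prescribed signs. $\Box$

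\begin{thebibliography}{GKMP09}

\bibitem[BB25]{BB25}
R. Boyd and C. Bregman.
The embedding space of a Hopf link.
arXiv:2504.21806.

\bibitem[BG07]{BG07}
R. Bacher and D. Garber.
Spindle-configurations of skew lines.
{\em Geom. Topol.}, 11:1049--1081, 2007. arXiv:math/0205245.

\bibitem[BH13]{BH13}
T. Brendle and A. Hatcher.
Configuration spaces of rings and wickets.
{\em Comment. Math. Helv.}, 88:131--162, 2013.

\bibitem[BK15]{BK15}
A. Bhangale and S. Kopparty.
The complexity of computing the minimum rank of a sign pattern matrix.
arXiv:1503.04486.

\bibitem[BM97]{BM97}
A. Borobia and V.~F. Mazurovski\u{\i}.
Nonsingular configurations of 7 lines of $\RP^3$.
{\em J. Knot Theory Ramifications}, 6:751--783, 1997.

\bibitem[Can88]{Can88}
J. Canny.
Some algebraic and geometric computations in PSPACE.
In {\em Proc. 20th ACM Symposium on Theory of Computing}, pages 460--467, 1988.

\bibitem[CP94]{CP94}
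H. Crapo and R. Penne.
Chirality and the isotopy classification of skew lines in projective 3-space.
{\em Adv. Math.}, 103:1--106, 1994.

\bibitem[Dro91]{Dro91}
Yu.~V. Drobotukhina.
An analogue of the Jones polynomial for links in $\RP^3$ and a generalization of the Kauffman--Murasugi theorem.
{\em Leningrad Math. J.}, 2:613--630, 1991.

\bibitem[GKMP09]{GKMP09}
P. Gopalan, Ph.~G. Kolaitis, E. Maneva, and C.~H. Papadimitriou.
The connectivity of Boolean satisfiability: computational and structural dichotomies.
{\em SIAM J. Comput.}, 38:2330--2355, 2009.

\bibitem[HM18]{HM18}
U. Hoffmann and K. Merckx.
A universality theorem for allowable sequences with applications.
arXiv:1801.05992.

\bibitem[KM96]{KM96}
S.~I. Khashin and V.~F. Mazurovski\u{\i}.
Stable equivalence of real projective configurations.
{\em Amer. Math. Soc. Transl. Ser. 2}, 173:119--140, 1996.

\bibitem[Maz88]{Maz88}
V.~F. Mazurovski\u{\i}.
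Configurations of six skew lines.
{\em Zap. Nauchn. Sem. LOMI}, 167:121--134, 1988.

\bibitem[Mn\"e88]{Mne88}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In {\em Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

\bibitem[MS00]{MS00}
D. Matei and A.~I. Suciu.
Homotopy types of complements of 2-arrangements in $\R^4$.
{\em Topology}, 39:61--88, 2000. arXiv:math/9712251.

\bibitem[Ota01]{Ota01}
J.-P. Otal.
{\em The Hyperbolization Theorem for Fibered 3-Manifolds}.
SMF/AMS Texts and Monographs 7, 2001.

\bibitem[Sho91]{Sho91}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In {\em Applied Geometry and Discrete Mathematics}, DIMACS Series 4, pages 531--554. Amer. Math. Soc., 1991.

\bibitem[Thu88]{Thu88}
W.~P. Thurston.
On the geometry and dynamics of diffeomorphisms of surfaces.
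{\em Bull. Amer. Math. Soc.}, 19:417--431, 1988.

\bibitem[Thu98]{Thu98}
W.~P. Thurston.
Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle.
arXiv:math/9801045.

\bibitem[Vir85]{Vir85}
O.~Ya. Viro.
Topological problems concerning lines and points of three-dimensional space.
{\em Soviet Math. Dokl.}, 32:528--531, 1985.

\bibitem[VV06]{VV06}
J. Viro and O. Viro.
Configurations of skew lines.
arXiv:math/0611374.

\bibitem[Wal03]{Wal03}
G.~S. Walsh.
{\em Great Circle Links in the Three-Sphere}.
PhD thesis, University of California, Davis, 2003.

\bibitem[Wal05]{Wal05}
G.~S. Walsh.
Great circle links and virtually fibered knots.
{\em Topology}, 44:947--958, 2005. arXiv:math/0407361.

\end{thebibliography}

\end{document}
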